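\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Bs}{\mathfrak{B}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\mm}{\mathfrak{m}}

\title{Smooth limits of hypersurfaces, base points, and a question of Mori}
\author{Claude}
\date{Autonomous unpublished manuscript}

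\begin{document}

\begin{abstract}
Mori asked whether a smooth limit of hypersurfaces of prime degree $d$ and dimension $n\geq 3$ is again a hypersurface. The only obstruction is the base locus of the limit of the hyperplane system. We prove, in every characteristic, that this locus is either empty or of dimension between $n/2-\log_2 d$ and $n/2$, and that the base scheme is never a complete intersection at an isolated point. As an application, we answer Mori's question for quintics and septics in all dimensions and all characteristics.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Mo75}, Mori constructs smooth families whose general member is a hypersurface and whose special member is not. For general forms $f$ and $g$ of degrees $ab$ and $b$, with $a,b\geq 2$, consider the equations
\[
z^a=f(x),\qquad tz=g(x)
\]
in $\PP(1^{n+2},b)$. They define a hypersurface of degree $ab$ when $t\neq 0$, and a cyclic cover of $\{g=0\}$ when $t=0$. This construction needs a composite degree. Mori asks \cite[p.~642]{Mo75} whether every smooth limit of hypersurfaces of prime degree and dimension $n\geq 3$ is a hypersurface.

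The restriction on $n$ is necessary. Horikawa in \cite{Ho75} finds smooth limits of quintic surfaces whose canonical system has a base point, and Griffin in \cite{Gr85} specializes plane quintics to hyperelliptic curves. DeVleming and Stapleton in \cite{DS22} construct non-planar smooth limits of plane curves whenever the degree is a Markov number greater than $2$. For $n\geq 3$, the question has a positive answer for quadrics and cubics in characteristic zero by work of Brieskorn and Fujita (see the introduction to \cite{OS20}). Ottem and Schreieder in \cite{OS20} pose it in arbitrary characteristic. They settle it for quintic and septic threefolds, and for quintics of any dimension in characteristic zero. Catanese and Lee in \cite{CL19} study the situation in which the embeddings specialize to a morphism. As explained in \cite{OS20}, the whole difficulty is that the limit of the hyperplane system may have base points.

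Our goal is to constrain these base points in all degrees and characteristics. Let $R$ be a discrete valuation ring with uniformizer $t$, fraction field $K$, and algebraically closed residue field $k$. Mixed characteristic is allowed.

\begin{definition}\label{def:limit}
A \emph{smooth limit of hypersurfaces} of degree $d\geq 2$ and dimension $n\geq 3$ is the special fiber $X$ of a smooth projective $R$-scheme $\X$ whose generic fiber is a hypersurface of degree $d$ in $\PP^{n+1}_K$.

Let $\LL$ be the line bundle on $\X$ extending $\OO(1)$, and put $L=\LL|_X$. The \emph{limit linear system} is the $(n+2)$-dimensional space
\[
V=H^0(\X,\LL)\otimes_R k\subset H^0(X,L).
\]
We write $\Bs\subset X$ for its base scheme and $\varphi\colon X\setminus\Bs\to\PP^{n+1}_k$ for the morphism that it defines.
\end{definition}

When $d$ is prime and $\Bs$ is empty, $\varphi$ embeds $X$ as a hypersurface (Lemma~\ref{lem:free}). Our main result says that a non-empty base locus must have roughly half the dimension of $X$.

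\begin{theorem}\label{thm:main}
Let $X$ be a smooth limit of hypersurfaces of degree $d$ and dimension $n\geq 3$. If $k$ has characteristic $p>0$, assume that $p^2\nmid d$. Suppose that $\Bs$ is non-empty, of dimension $\beta$. Then:
\begin{enumerate}
\item $n/2-\log_2 d\leq\beta\leq n/2$.
\item If $\Bs$ is a local complete intersection at the generic point of some component of dimension $\beta$, then $\beta\geq n/2-1$.
\item At every isolated point, $\Bs$ is not a local complete intersection, and its embedding dimension is at least $n/2$.
\end{enumerate}
\end{theorem}

The condition on $p$ is automatic for prime $d$. Part (3) shows that the simple base point in the examples of Horikawa and Griffin has no counterpart in any degree once $n\geq 3$. Part (1) answers Mori's question for limits with finite base locus when $n>2\log_2 d$. In low degree, the theorem leaves few enough possibilities that we can exclude all of them.

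\begin{theorem}\label{thm:seven}
Let $d\leq 7$ be prime. In every characteristic, a smooth limit of hypersurfaces of degree $d$ and dimension $n\geq 3$ is a hypersurface of degree $d$ in $\PP^{n+1}_k$.
\end{theorem}

This settles the quintic and septic cases that \cite{OS20} leaves open, namely quintics of dimension at least four in positive or mixed characteristic, and septics of dimension at least four. We do not settle Mori's question in full. For primes $d\geq 11$, Theorem~\ref{thm:main} restricts a possible counterexample but does not rule one out.

The proof of Theorem~\ref{thm:main} compares two parts of the family. Blowing up a base point produces a subset $Z\subset\PP^{n+1}_k$, the set of limiting values of $\varphi$ at that point. Since the generic fiber is embedded, its part near the base point cannot meet any other part. We deduce that $Z$ also has a large preimage \emph{away from} the base locus (Theorem~\ref{thm:key}). Unless the base point has high multiplicity, $Z$ is a cone with a large vertex. The preimages of the linear spaces in this cone then contradict the Lefschetz theorem.

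Theorem~\ref{thm:key} is in the spirit of Hartshorne's connectedness theorem \cite{Ha62}. For plane curves, intersections between components of a flat limit are studied in \cite[Theorem~F]{DS22}. Our analysis of low degrees builds on the numerical method of \cite{OS20}, and we indicate below which steps come from there.

Section~2 collects the consequences of the Lefschetz theorem and the numerical invariants that we need. In Section~3, we describe the set $Z$ and bound its preimage from below. Section~4 contains the proof of Theorem~\ref{thm:main}, and Section~5 contains that of Theorem~\ref{thm:seven}.

\section{Geometry of smooth limits}

We keep the notation of Definition~\ref{def:limit} and the condition on the characteristic from Theorem~\ref{thm:main}. Subvarieties are closed and integral, and degrees on $X$ are taken with respect to $L$. We write $\PP=\PP^{n+1}_k$, and we let $Y\subset\PP$ be the closure of the image of $\varphi$. The variety $Y$ lies in no hyperplane. We denote its dimension by $y$.

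The scheme $\X$ is regular and $X$ is an integral principal divisor, so $\Pic\X=\Pic\X_K=\Z\cdot\OO(1)$. It follows that $L$ is ample, $L^n=d$, and $K_X=(d-n-2)L$.

\subsection{Subvarieties of small codimension}

\begin{lemma}\label{lem:degree}
If $G\subset X$ is a subvariety of codimension $i<n/2$, then $d$ divides $\deg G$.
\end{lemma}

\begin{proof}
Put $\lambda=\deg G/d$, and let $\ell$ be a prime invertible in $k$. Smooth proper base change and the weak Lefschetz theorem \cite[VI.4, VI.7]{Mi80} give $H^{2i}(X,\Z_\ell(i))=\Z_\ell\cdot L^i$. So the class of $G$ is $\lambda L^i$, and $\lambda$ is $\ell$-integral. Moreover, $\lambda^2d=G\cdot G\cdot L^{n-2i}$ is an integer. In characteristic $p$, this makes $\lambda$ $p$-integral as well, because $p^2\nmid d$.
\end{proof}

\begin{lemma}\label{lem:sections}
At most $i$ linearly independent sections of $V$ vanish on a subvariety of codimension $i<n/2$. In particular, $\dim\Bs\leq n/2$.
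\end{lemma}

\begin{proof}
We show by induction that, for $j<n/2+1$, the zero locus of every $j$-dimensional subspace of $V$ has codimension $j$. This is clear for $j=0$. Assume it for some $j<n/2$. Each such zero locus supports a cycle of degree $d$ with positive coefficients, so it is irreducible by Lemma~\ref{lem:degree}.

Suppose that a subspace $V'\subset V$ of dimension $j+1$ vanishes on a subvariety $G$ of codimension at most $j$. Then $G$ is the zero locus of every hyperplane in $V'$. Every point of $X$ lies in the zero locus of some such hyperplane. Hence $G=X$, which is absurd since $V'\neq 0$.
\end{proof}

\subsection{Linear spaces in the image}

Let $\Lambda\subset\PP$ be a linear space, possibly empty. A \emph{cone with vertex $\Lambda$} is a closed subset defined by polynomials in the linear forms that vanish on $\Lambda$.

\begin{lemma}\label{lem:cone}
Let $Z\subset\PP$ be a cone with vertex $\Lambda$ of dimension $s-1$, where $s\leq\dim Z$. If $\dim\varphi^{-1}(Z)\geq\dim Z$, then $s\leq n/2$.
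\end{lemma}

\begin{proof}
Let $W$ be an irreducible component of $\varphi^{-1}(Z)$ of dimension at least $\dim Z$. If $\varphi(W)\subset\Lambda$, let $G$ be the closure of $W$ in $X$. Otherwise, projection from $\Lambda$ maps a dense open subset of $W$ to a set of dimension at most $\dim Z-s$. In that case, let $G$ be the closure of a component of a non-empty fiber.

In both cases $\dim G\geq s$, and $\varphi$ maps $G\setminus\Bs$ into an $s$-plane. Thus $G$ has codimension at most $n-s$, and $n+1-s$ independent sections vanish on it. Lemma~\ref{lem:sections} gives $n-s\geq n/2$.
\end{proof}

For linear spaces of codimension one in $Y$, the next lemma appears in \cite[Section~1]{OS20}.

\begin{lemma}\label{lem:covered}
If a general point of $Y$ lies on an $s$-plane contained in $Y$, then $y-s\geq n/2$.
\end{lemma}

\begin{proof}
Take a general $x\in X$ and an $s$-plane $\Pi\subset Y$ through $\varphi(x)$. Since $Y$ is smooth at $\varphi(x)$, the plane is locally cut out in $Y$ by $y-s$ equations. So $\varphi^{-1}(\Pi)$ has a component of codimension at most $y-s$. On it, $n+1-s>y-s$ independent sections vanish. Now apply Lemma~\ref{lem:sections}.
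\end{proof}

\subsection{Numerical invariants}

We first recall the base point free case from \cite[Section~1]{OS20}.

\begin{lemma}\label{lem:free}
If $d$ is prime and $\Bs=\emptyset$, then $\varphi$ is an isomorphism onto a hypersurface of degree $d$.
\end{lemma}

\begin{proof}
The morphism $\varphi$ is finite, $d=\deg\varphi\cdot\deg Y$, and $\deg Y>1$. So $\varphi$ is birational onto a hypersurface of degree $d$. By duality, its conductor ideal is isomorphic to $\omega_X\otimes\varphi^*\omega_Y^{-1}\cong\OO_X$. The conductor is therefore the unit ideal.
\end{proof}

For the rest of this section, assume that $\Bs\neq\emptyset$. Let $\bb$ be its ideal sheaf, and put $\beta=\dim\Bs$ and $c=n-\beta$. Let $\pi\colon\tilde X\to X$ be the normalized blow-up of $\bb$, and write $\bb\OO_{\tilde X}=\OO(-F)$. We omit $\pi^*$ from the notation. The divisor $M=L-F$ is the pullback of the hyperplane class under a morphism $q\colon\tilde X\to Y$, and $(\pi,q)\colon\tilde X\to X\times Y$ is finite. Set
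\[
d_i=L^{n-i}\cdot M^i,\qquad\text{so that}\qquad d_i-d_{i+1}=L^{n-i-1}\cdot M^i\cdot F.
\]

\begin{definition}
For an irreducible component $B$ of $\Bs$, let $e(B)$ be the embedding dimension of the Artinian local ring of $\Bs$ at the generic point of $B$.
\end{definition}

\begin{lemma}\label{lem:numerics}
The following hold.
\begin{enumerate}
\item We have $d_i=d$ for $i<c$, and $d_i>0$ exactly when $i\leq y$.
\item We have $d-d_c\geq\sum_B 2^{e(B)}\deg B$, where $B$ runs over the components of dimension $\beta$.
\item We have $d_{c-1}>d_c>\dots>d_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $d_i$ is the degree of the closure of the cycle that $i$ general sections of $V$ cut out on $X\setminus\Bs$. This cycle is non-zero exactly when $i\leq y$. For $i\leq c$, the same sections cut out a scheme of pure codimension $i$ and degree $d$ on all of $X$. This proves (1). It also gives
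\[
d-d_c=\sum_B\operatorname{length}(\OO_{X,B}/\mathfrak q)\deg B,
\]
where $\mathfrak q\subset\bb$ is generated by $c$ general sections.

Let $\mm$ be the maximal ideal of the regular local ring $\OO_{X,B}$. The image of $\mathfrak q$ in $\mm/\mm^2$ has dimension at most $c-e(B)$. So $\mathfrak q$ is generated by a system of parameters of which at least $e(B)$ lie in $\mm^2$. Its colength is at least the product of the orders of these parameters. This proves (2).

Finally, $d_i^2\geq d_{i-1}d_{i+1}$ by the Khovanskii--Teissier inequalities, which hold for nef classes on a projective variety in any characteristic \cite[Section~1.6]{La04}. Since $d_c<d_{c-1}$, part (3) follows.
\end{proof}

\section{Limiting values at a base point}

In this section we study $\varphi$ along a slice through a base point.

\begin{definition}
An \emph{$m$-dimensional slice} at a closed point $o\in\Bs$ is an integral locally closed subscheme $\CC\subset\X$, smooth of relative dimension $m\geq1$ over $R$, that meets $\Bs$ exactly in $o$ as a set.

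Let $C$ be the special fiber of $\CC$, and let $\tilde C\subset C\times\PP$ be the closure of the graph of $\varphi|_{C\setminus\{o\}}$. The \emph{limit set} $Z\subset\PP$ of the slice is the fiber of $\tilde C$ over $o$.
\end{definition}

The scheme $\tilde C$ is the blow-up of $\bb\OO_C$, and $Z$ is the support of its exceptional divisor. Hence $Z$ has pure dimension $m-1$.

\begin{lemma}\label{lem:shape}
Let $Z$ be the limit set of an $m$-dimensional slice at $o$.
\begin{enumerate}
\item If $\bb\OO_{C,o}$ is generated by $m$ elements, then $Z$ is a linear space.
\item If the differentials at $o$ of the sections of $V|_C$ span a space of dimension $r$, then $Z$ is a cone with vertex of dimension $r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Trivialize $L$ near $o$. Let $\mm$ be the maximal ideal of $\widehat\OO_{C,o}$, and put $J=\bb\widehat\OO_{C,o}$. A basis $x_1,\dots,x_{n+2}$ of $V$ gives a surjection
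\[
k[T_1,\dots,T_{n+2}]\longrightarrow\bigoplus_{\nu\geq0}J^\nu/\mm J^\nu,
\]
whose kernel $I$ defines $Z$. In case (1), $\dim J/\mm J=m$. So $Z$ lies in an $(m-1)$-plane, and it must equal that plane.

For (2), choose the basis so that $x_1,\dots,x_r$ have independent differentials and $x_j\in\mm^2$ for $j>r$. Write $\widehat\OO_{C,o}=S[[x_1,\dots,x_r]]$, where $(S,\mm_S)$ is a power series ring over $k$. For $j>r$, let $x_j'\in S$ be the constant term of $x_j$. Then $x_j\equiv x_j'$ modulo $\mm J$. Moreover, $J$ is generated by $x_1,\dots,x_r$ and the ideal $J'=(x'_{r+1},\dots,x'_{n+2})\subset\mm_S$.

For $|\alpha|\leq\nu$, the coefficient of $x^\alpha=x_1^{\alpha_1}\cdots x_r^{\alpha_r}$ in any element of $\mm J^\nu$ lies in $\mm_SJ'^{\,\nu-|\alpha|}$. Now let
\[
f=\sum_\alpha T_1^{\alpha_1}\cdots T_r^{\alpha_r}f_\alpha(T_{r+1},\dots,T_{n+2})
\]
be a form of degree $\nu$ in $I$. Then $f_\alpha(x')\in\mm_SJ'^{\,\nu-|\alpha|}$, so every $f_\alpha$ lies in $I$. Thus $I$ is generated by forms in $T_{r+1},\dots,T_{n+2}$.
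\end{proof}

The next theorem is the main step of the paper. It uses in an essential way that the generic fiber is embedded in projective space.

\begin{theorem}\label{thm:key}
Let $Z$ be the limit set of an $m$-dimensional slice, where $m\geq\dim\Bs+2$. Then the subset $\varphi^{-1}(Z)\subset X\setminus\Bs$ has dimension at least $m-1$.
\end{theorem}

\begin{proof}
We use refined Gysin maps for schemes of finite type over $R$. They commute with each other and with proper pushforward \cite[Theorems~6.2 and 6.4, Section~20.1]{Fu98}.

The sections of $\LL$ define a morphism $\Phi\colon\X\setminus\Bs\to\PP^{n+1}_R$. It restricts to $\varphi$ on the special fiber and to a closed embedding on the generic fiber. Let $\tilde\CC\subset\CC\times_R\PP^{n+1}_R$ be the closure of the graph of $\Phi|_{\CC\setminus\{o\}}$. This is the blow-up of an ideal supported at $o$. Its fiber over $o$ is therefore a closed set $A\subset\PP$ of pure dimension $m$. The special fiber of $\tilde\CC$ is the union of $\tilde C$ and $\{o\}\times A$, and these meet in $\{o\}\times Z$. Put
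\[
\D=\tilde\CC\setminus\tilde C,\qquad \U=\X\setminus\bigl(\Bs\cup\varphi^{-1}(Z)\bigr),\qquad U=\U_k.
\]
The scheme $\D$ is flat over $R$, and $\D_k$ is supported on $\{o\}\times(A\setminus Z)$. So the projection $g\colon\D_k\to\PP\setminus Z$ is finite. The cycle $g_*[\D_k]$ is the restriction of an effective $m$-cycle on $\PP$ of some degree $a>0$.

Consider the fiber product
\[
\mathcal T=\D\times_{\PP^{n+1}_R}\U.
\]
It has two morphisms to $\X$, one through each factor. They agree on $\mathcal T_K$, because $\Phi_K$ is an embedding. They agree at no point of $\mathcal T_k$, because the first sends $\mathcal T_k$ to $o\notin\U$. Since $\X$ is separated, $\mathcal T_K$ is closed in $\mathcal T$. Thus $\mathcal T$ is, as a set, the disjoint union of the closed subsets $\mathcal T_K$ and $\mathcal T_k$.

Let $\iota^!$ be the Gysin map of the principal divisor $\{t=0\}$. It kills cycles in $\mathcal T_K$, which miss this divisor. It kills cycles in $\mathcal T_k$, because the normal bundle of the divisor is trivial. So $\iota^!$ is zero on $\CH_*(\mathcal T)$.

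Let $\Delta$ be the diagonal of $\PP^{n+1}_R$ over $R$. The class $\Delta^![\D\times_R\U]$ lies in $\CH_*(\mathcal T)$, and hence
\[
0=\iota^!\Delta^![\D\times_R\U]=\Delta^!\iota^![\D\times_R\U]=\Delta^![\D_k\times U]
\quad\text{in }\CH_{m-1}(\mathcal T_k).
\]
The projection $\mathcal T_k\to U$ is a base change of $g$, so it is finite. Pushing forward along it gives
\begin{equation}\label{eq:torsion}
0=\varphi^*g_*[\D_k]=a\,L^{n+1-m}\quad\text{in }\CH_{m-1}(U).
\end{equation}

Suppose that $\dim\varphi^{-1}(Z)\leq m-2$. Since also $\dim\Bs\leq m-2$, the restriction map $\CH_{m-1}(X)\to\CH_{m-1}(U)$ is an isomorphism. Then \eqref{eq:torsion} holds on $X$. Intersecting with $L^{m-1}$ gives $ad=0$, a contradiction.
\end{proof}

\section{Proof of main result: bounding the base locus}

\begin{proposition}\label{prop:component}
Let $B$ be an irreducible component of $\Bs$ of codimension $m\geq\dim\Bs+2$. Then
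\[
m-\max\{e(B),1\}\leq n/2.
\]
If $\Bs$ is a local complete intersection at the generic point of $B$, then $m-1\leq n/2$.
\end{proposition}

\begin{proof}
Let $o$ be a general point of $B$. There $B$ is smooth and meets no other component of $\Bs$. The differentials of the sections of $V$ span a subspace of dimension $m-e(B)$ in the conormal space of $B$ at $o$.

Lift $n-m$ local parameters of $B$ at $o$ to functions on $\X$. After shrinking, their zero scheme is an $m$-dimensional slice $\CC$ at $o$. The conormal space of $B$ maps isomorphically to the cotangent space of $C$ at $o$. Let $Z$ be the limit set. By Theorem~\ref{thm:key}, $\dim\varphi^{-1}(Z)\geq\dim Z=m-1$.

Suppose that $\Bs$ is generically a local complete intersection along $B$. This includes the case $e(B)=0$. Then $\bb$ has $m$ generators near $o$, so $Z$ is linear by Lemma~\ref{lem:shape}(1). Lemma~\ref{lem:cone} applies with $s=m-1$ and gives $m-1\leq n/2$.

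If $e(B)\geq1$, then Lemma~\ref{lem:shape}(2) allows us to apply Lemma~\ref{lem:cone} with $s=m-e(B)$. This gives $m-e(B)\leq n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:sections} gives $\beta\leq n/2$. Let $B$ be a component of dimension $\beta$. We claim that
\begin{equation}\label{eq:main}
n\leq 2\beta+2\max\{e(B),1\}.
\end{equation}
If $\beta>n/2-1$, both \eqref{eq:main} and part (2) are clear. Otherwise $n-\beta\geq\beta+2$, and both follow from Proposition~\ref{prop:component}. By Lemma~\ref{lem:numerics}(2), $2^{e(B)}\leq d$. Since $d\geq2$, \eqref{eq:main} now implies part (1).

An isolated point $B$ of $\Bs$ has codimension $n$, and $n\geq\beta+2$ because $\beta\leq n/2$ and $n\geq3$. So Proposition~\ref{prop:component} applies to it. As $n-1>n/2$, the scheme $\Bs$ is not a local complete intersection there, and $e(B)\geq n/2$. This proves part (3).
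\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:key} also works for surfaces, provided that $L$ is ample and $\Bs$ is finite. At a reduced base point, $Z$ is a line. The theorem then produces a curve on which two independent sections of $V$ vanish, so a member of the limit linear system decomposes. This is possible on Horikawa's surfaces because their Picard number jumps. Lemma~\ref{lem:degree} forbids it for $n\geq3$.
\end{remark}

\section{Limits of quintics and septics}

We now prove Theorem~\ref{thm:seven}. Let $d\leq7$ be prime. By Lemma~\ref{lem:free}, it is enough to derive a contradiction from the assumption $\Bs\neq\emptyset$, which we make throughout this section. As in \cite{OS20}, we separate cases according to $Y$ and the degree of $q$.

For $o\in\Bs$, let $\Lambda_o\subset\PP$ be the linear space cut out by the sections of $V$ whose differential vanishes at $o$. If the differentials of $V$ at $o$ span a space of dimension $r$, then $\dim\Lambda_o=r-1$.

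\begin{lemma}\label{lem:low}
If $y<n$, then $\deg Y\geq4$. If $Y$ is a quadric hypersurface, then every Weil divisor on $Y$ has even degree.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:covered}, $Y$ is not covered by linear spaces of codimension one. A non-degenerate variety of codimension at least two and degree at most three is a cubic scroll or a cone over one \cite{EH87}, and so it is covered by such spaces. An integral quadric is a cone over a smooth quadric. For the same reason, this smooth quadric has dimension at least three. The class group of $Y$ is then generated by the hyperplane class.
\end{proof}

\subsection{Images of smaller dimension}

\begin{proposition}\label{prop:dim}
The variety $Y$ is a hypersurface.
\end{proposition}

\begin{proof}
Suppose that $y<n$. The number $d_y\leq7$ is the product of $\deg Y\geq4$ and the $L$-degree of a general fiber of $q$. So for general $u\in Y$, the closure $X_u$ of $\varphi^{-1}(u)$ is a subvariety of degree one.

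The sections of $V$ restrict on $X_u$ to multiples of one non-zero section $\sigma_u$. Its zero scheme $X_u\cap\Bs$ is a Cartier divisor of degree one on $X_u$, so it is irreducible and generically reduced. At a general point $o$ of this divisor, $X_u$ is smooth and $d\sigma_u\neq0$. A section of $V$ with vanishing differential at $o$ therefore vanishes on $X_u$. In other words, $u\in\Lambda_o$.

Let $E$ be a component of $F$ that dominates $Y$. Put $B=\pi(E)$ and $b=\dim B$. For general $o\in B$, the fiber $E_o$ has dimension $n-1-b$, and we have just seen that $q$ maps it finitely into $\Lambda_o$. The differentials of $V$ vanish on the tangent space of $B$, so $\dim\Lambda_o\leq n-1-b$. Hence $q(E_o)=\Lambda_o$, and $\Bs$ is smooth and equal to $B$ near $o$.

In particular, $Y$ is covered by linear spaces of dimension $n-1-b$. Lemma~\ref{lem:covered} gives $b\geq n/2+(n-1-y)$. Since $b\leq\beta\leq n/2$, we obtain
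\[
y=n-1,\qquad b=\beta=c=n/2.
\]
By Lemma~\ref{lem:numerics}, $d\geq d_{n-1}+n/2\geq4+n/2$. So $d=7$ and $n\in\{4,6\}$.

The generic fiber $\Gamma_\eta$ of $q$ is a regular curve with $L\cdot\Gamma_\eta=F\cdot\Gamma_\eta=1$. Thus $E$ is the only component of $F$ dominating $Y$, and $E\to Y$ is birational. The discrepancy of $E$ is $c-1$, so
\[
-2\chi(\OO_{\Gamma_\eta})=K_{\tilde X}\cdot\Gamma_\eta=(5-n)+(c-1)=4-n/2.
\]
Parity forces $n=4$.

Now $L\cdot M^2\cdot E\leq d_2-d_3\leq 6-4=2$. On the other hand, the Khovanskii--Teissier inequality on $E$ gives
\[
(L\cdot M^2\cdot E)^2\geq(L^2\cdot M\cdot E)(M^3\cdot E)=\deg B\cdot\deg Y\geq4.
\]
Therefore $L^2\cdot M\cdot E=1$, $L\cdot M^2\cdot E=2$, and $M^3\cdot E=\deg Y=4$.

Choose a resolution $S\to B$ on which $o\mapsto\Lambda_o$ extends to a morphism to the Grassmannian of lines. Let $\EE$ be the corresponding globally generated bundle of rank two, and let $H$ be the pullback of $L$ to $S$. The threefold $\PP(\EE)$ is birational to $E$, compatibly with the maps to $X$ and $Y$. The three numbers above become
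\[
H^2=1,\qquad H\cdot c_1(\EE)=2,\qquad c_1(\EE)^2-c_2(\EE)=4.
\]
We have $c_2(\EE)\geq0$, and the Hodge index theorem gives $c_1(\EE)^2\leq4$. Hence $c_2(\EE)=0$ and $c_1(\EE)\equiv2H$.

Let $\Gamma\subset\PP(\EE)$ be the preimage of a general linear space of codimension two. It is an integral curve that maps birationally to a non-degenerate quartic curve in $\PP^3$, so $p_a(\Gamma)\leq1$. Adjunction gives
\[
2p_a(\Gamma)-2=(K_S+c_1(\EE))\cdot c_1(\EE)=2K_S\cdot H+4.
\]
The number $K_S\cdot H$ is odd because $H^2=1$. So $p_a(\Gamma)=0$ and $K_S\cdot H=-3$. In particular, $S$ is birationally ruled.

The fibers of $\Gamma\to S$ are linear, so $\Gamma$ maps birationally to an integral rational curve $\Gamma'\in|\det\EE|$. This curve has positive self-intersection, and therefore $S$ is rational. It follows that $\det\EE\cong\OO_S(2H)$ and $H^1(S,\OO_S(-\Gamma'))=0$. Riemann--Roch gives $h^0(S,H)\geq3$.

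Since $c_2(\EE)=0$, a general section of $\EE$ vanishes nowhere. The resulting extension of $\OO_S(2H)$ by $\OO_S$ splits. Thus $M-2H$ is effective on $\PP(\EE)$. Pull back along the dominant rational map $X\dashrightarrow Y\dashrightarrow\PP(\EE)$, which is defined outside a set of codimension at least two. We obtain $L\sim2D+D'$ with $D$ and $D'$ effective and $D\neq0$. By Lemma~\ref{lem:degree}, $d\geq2\deg D\geq2d$, which is absurd.
\end{proof}

\subsection{Birational maps to a hypersurface}

From now on $y=n$. We write $\delta=\deg Y\geq2$, so that $d_n=\delta\deg q$. Fix a component $B$ of $\Bs$ of dimension $\beta$, and put $e=e(B)$.

\begin{proposition}\label{prop:bir}
The morphism $q$ is not birational.
\end{proposition}

\begin{proof}
Suppose that it is. We compare genera as in \cite[Section~1]{OS20}, where the case $d\geq n+2$ is treated. The preimage $\Gamma\subset\tilde X$ of a general plane is an integral curve in the smooth locus of $\tilde X$. It maps birationally to a plane curve of degree $\delta$. Since $K_{\tilde X}-(d-n-2)L$ is effective,
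\[
(d-n-2)d_{n-1}+(n-1)\delta\leq\deg\omega_\Gamma\leq\delta(\delta-3).
\]
With $a=d_{n-1}-\delta\geq1$, this reads
\begin{equation}\label{eq:genus}
\delta(d-\delta)\leq(n+2-d)\,a.
\end{equation}

Suppose that $\beta=0$. Then $e\geq n/2$ and $2^e\leq d-\delta\leq5$. Hence $d=7$ and $n\leq4$. The right side of \eqref{eq:genus} is then negative, which is impossible.

Suppose that $\beta\geq1$. Lemma~\ref{lem:numerics} gives $d-\delta\geq2^e+(\beta-1)+a$. In particular, $2\leq\delta\leq d-2$. Together with \eqref{eq:main}, it also gives $n\leq2(d-\delta-a+1)$. Thus $n+2-d\leq d-2a$, and \eqref{eq:genus} yields
\[
2(d-2)\leq\delta(d-\delta)\leq a(d-2a)\leq d^2/8.
\]
This is false for $4\leq d\leq7$.
\end{proof}

\subsection{Double covers of a quadric}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
By Propositions~\ref{prop:dim} and \ref{prop:bir}, $d_n=\delta\deg q\geq4$. So $2^e\leq d-d_c\leq3$, and $e\leq1$. Now \eqref{eq:main} gives $\beta\geq1$, and Lemma~\ref{lem:numerics} gives $d_n<d_{n-1}<d$. This forces $d=7$ and $\delta=\deg q=2$.

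The number $d_{n-1}$ is the degree of the divisor class $q_*L$ on $Y$, so it is even by Lemma~\ref{lem:low}. Hence
\[
(d_{n-2},d_{n-1},d_n)=(7,6,4),\qquad\beta=1.
\]
By Lemma~\ref{lem:numerics}(2), $B$ is the only curve in $\Bs$, it has degree one, and $\Bs$ is generically reduced along it.

The effective divisor $q_*F$ has degree $d_{n-1}-d_n=2$, so it is prime by Lemma~\ref{lem:low}. Thus exactly one component $E$ of $F$ satisfies $M^{n-1}\cdot E>0$. It has coefficient one in $F$, and it maps birationally onto a quadric of dimension $n-1$.

Suppose that $\pi(E)$ is a point $o$. A section with vanishing differential at $o$ vanishes to order at least two along $E$. Since $E$ has coefficient one in $F$, this gives $q(E)\subset\Lambda_o$. That is impossible, because $\dim\Lambda_o\leq n-1$. So $\pi(E)=B$. Any component of $F$ lying over a point would have positive $M$-degree, so there is no such component. Consequently $\Bs$ is supported on $B$, and every fiber of $\pi$ has dimension at most $n-2$.

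Let $o\in B$. Choose $n-1$ sections of $V$ whose images in $H^0(\tilde X,M)$ have no common zero on $\pi^{-1}(o)$. Near $o$ they cut out $B$ as a set, and at the generic point of $B$ they span its conormal space. Their zero scheme is thus a generically reduced complete intersection near $o$, so it is reduced. This shows that $\Bs=B$ as schemes and that $B$ is a local complete intersection.

The sheaf $\EE=(\bb/\bb^2)\otimes L$ is therefore a vector bundle of rank $n-1$ on $B$, generated by $V$. The variety $\PP(\EE)$ is birational to $E$, so
\[
\deg\EE=M^{n-1}\cdot E=2.
\]
Since $\PP(\EE)$ maps birationally onto its image in $\PP$, the curve $B$ maps birationally onto its image in the Grassmannian of $(n-2)$-planes. That image has Pl\"ucker degree two, so it is a smooth conic. Hence $B\cong\PP^1$. Adjunction now gives
\[
\deg\EE=K_X\cdot B+2+(n-1)\,L\cdot B=(5-n)+2+(n-1)=6.
\]
This contradiction shows that $\Bs=\emptyset$, and Lemma~\ref{lem:free} completes the proof.
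\end{proof}

\end{document}
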